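\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\Off}{\mathrm{Off}}
\newcommand{\addr}{\mathrm{addr}}
\newcommand{\flip}{\mathrm{flip}}
\newcommand{\bias}{\mathrm{bias}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Dyes}{\mathcal{D}_{\mathrm{yes}}}
\newcommand{\Dno}{\mathcal{D}_{\mathrm{no}}}
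\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\balpha}{\boldsymbol{\alpha}}

\title{Approximating the Distance to Sumsets Requires $\Omega(2^n)$ Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much of a set $S\subseteq\F_2^n$ must be read in order to tell how far it is from a sumset $A+A$? We show that the answer is a constant fraction of the whole cube. For every $C>1$ and every sufficiently small constant $\eps>0$, distinguishing sets that are $\eps$-close to a sumset from sets that are $C\eps$-far from every sumset requires more than $\eps 2^n$ queries, even adaptively and with two-sided error. Hence tolerant testing of sumsets, and approximating the distance to sumsets within any constant factor, have query complexity $\Theta(2^n)$, both classically and quantumly. The strongest published lower bound we know for these problems is the $\Omega(2^{n/2})$ bound of Chen, Nadimpalli, Randolph, Servedio, and Zamir. The proof embeds an expander on $\Omega(2^n)$ vertices into a sumset using $O(n)$ shifts, and shows that every approximate additive root must contain almost all of those shifts.
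\end{abstract}

\section{Introduction}

A subset $S$ of an abelian group is a \emph{sumset} if $S=A+A=\{a+a':a,a'\in A\}$ for some set $A$, which we call a \emph{root} of $S$. Much of additive combinatorics is concerned with the structure that sumsets must have, so it is natural to ask whether an algorithm can detect this structure. Granville posed the recognition problem in \cite[Problem~4.11]{CL07} (see also \cite{AGU10}), and Abboud, Fischer, Safier, and Wallheimer \cite{AFSW25} proved that it is NP-complete.

NP-hardness of the exact problem leaves open whether an \emph{approximate} answer can be obtained from a small part of $S$. In the group $\F_2^n$ there is some reason for hope. De, Nadimpalli, and Servedio \cite{DNS22} showed that a robust version of the size of $A+A$ can be estimated with a number of queries to $A$ that does not depend on $n$. Alon and Zamir \cite{AZ24} showed that almost all sumsets have a very simple description, namely that they contain a hyperplane. On the other hand, Chen, Nadimpalli, Randolph, Servedio, and Zamir \cite{CNRSZ25} proved that $\Omega(2^{n/2})$ queries are needed to distinguish sumsets from sets that are far from every sumset. They suggested that the truth may lie nearer to $2^{n/2}$ than to $2^n$, and asked for either a stronger lower bound or an algorithm with $o(2^n)$ queries.

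\subsection{This Work}

We study the quantitative form of their question. For $S\subseteq\F_2^n$ let
\[
\dist(S):=\min_{A\subseteq\F_2^n}\frac{|S\,\triangle\,(A+A)|}{2^n}.
\]
An algorithm has access to a membership oracle for $S$, and we count only its queries. We consider two problems, both from the framework of Parnas, Ron, and Rubinfeld \cite{PRR06}.
\begin{enumerate}
\item In \emph{$(\eps_1,\eps_2)$-tolerant sumset testing}, the algorithm must accept with probability at least $2/3$ if $\dist(S)\le\eps_1$, and reject with probability at least $2/3$ if $\dist(S)\ge\eps_2$. The problem studied in \cite{CNRSZ25} is the case $\eps_1=0$.
\item In \emph{distance approximation}, the algorithm must output an estimate of $\dist(S)$ that is accurate with probability at least $2/3$.
\end{enumerate}
The $\Omega(2^{n/2})$ bound of \cite{CNRSZ25} applies to both problems, and $2^n$ queries trivially suffice. We show that the trivial algorithm is optimal up to a constant factor.

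\medskip
\noindent{\bf An Optimal Lower Bound for Tolerant Testing.}
The bound holds however large the ratio between the two thresholds is.

\begin{theorem}\label{thm:main}
For every $C>1$ there is an $\eps_0>0$ such that the following holds for every constant $0<\eps\le\eps_0$ and all sufficiently large $n$. Every $(\eps,C\eps)$-tolerant sumset tester over $\F_2^n$ makes more than $\eps2^n$ queries. Every quantum such tester makes more than $\eps2^n/2$ queries.
\end{theorem}

The tester may be adaptive and may err on both sides. The close instances in our proof can be turned into sumsets by insertions alone.

\medskip
\noindent{\bf No Sublinear Approximation of the Distance.}
Theorem~\ref{thm:main} rules out approximation with additive error, multiplicative error, or both.

\begin{corollary}\label{cor:approx}
For every $C\ge1$ there is an $\eps>0$ such that computing a number between $\dist(S)/C-\eps$ and $C\cdot\dist(S)+\eps$ has randomized and quantum query complexity $\Theta(2^n)$.
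\end{corollary}

Indeed, such an estimate solves $(\eps,C(C+3)\eps)$-tolerant testing.

\subsection{Technical Overview}

The lower bound of \cite{CNRSZ25} hides a single shift, and a tester that finds this shift wins. Our instances hide $\Omega(2^n)$ bits, and everything else about them may be given to the tester for free.

\medskip
\noindent{\bf A constraint system.}
We place a random low-degree polynomial at each vertex of a bounded-degree expander, and write on each edge the sum of one evaluation from each endpoint. Any small constant fraction of these edge values is uniformly distributed. However, truly random edge values cannot be explained even if each vertex may use a short list of polynomials. This part follows the linear lower bounds of Bogdanov, Obata, and Trevisan \cite{BOT02}, with local codes in the manner of \cite{Tan81,SS96}. We then arrange that the edge values appear as points of $S$, and that covering such a point by $A+A$ also covers two points outside $S$ which name the polynomials being used. The distance to sumsets thus measures the total length of the lists, as in the minimization version of label cover \cite{DS04}.

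\medskip
\noindent{\bf An expander made of shifts.}
The obstacle is that addition is commutative. A constant number of shifts generates a graph whose components have constant size, while a large number of shifts gives every point large degree. We get around this by using $\Theta(n)$ shifts and the address function. Each point selects one of $\Theta(n)$ coordinates as its \emph{switch}, and each shift flips one of these coordinates. For a given point, exactly one shift turns its switch on. All the other shifts lead into a region that we put entirely inside $S$, where they cost nothing. In this way a sumset can apply a nonlinear map to a set. We show that constantly many maps of this kind form an expander. The proof combines a characteristic-two version of the affine expanders of \cite{Mar73,GG81} with an argument of zig-zag type \cite{RVW02,ALW01}.

\medskip
\noindent{\bf Rigidity.}
An approximate root of $S$ need not use the shifts we intend. To force it to, we split the cube into constantly many cosets and put random sets in some of them. The use of cosets and of counting comes from \cite{CNRSZ25}. Pinning down a root with a skeleton, and masking unwanted sums, are ideas from the reduction in \cite{AFSW25}. That reduction concerns exact roots, whereas here the root may err on a constant fraction of the cube. Each of our shifts accounts for only an $O(1/n)$ fraction of $S$, so the main point is to show that almost all of them must nevertheless be present.

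\subsection{Discussion}

Our result does not settle the case $\eps_1=0$. The close instances are not themselves sumsets, and inserting the missing points would reveal the polynomials and make the constraints locally checkable. What Theorem~\ref{thm:main} says about the question of \cite{CNRSZ25} is that an $o(2^n)$-query tester cannot work by estimating the distance, even up to a constant factor. Tolerance is known to make some other properties much harder to test \cite{FF06}.

Our constant $\eps_0$ is very small and depends on $C$. It would be interesting to know whether there is a single $\eps_2>0$ such that $(\eps_1,\eps_2)$-tolerant testing requires $\Omega(2^n)$ queries for every constant $\eps_1>0$.

\section{Preliminaries}\label{sec:prelims}

Throughout, $V=\F_2^m$ and $N=2^m$. Asymptotic notation refers to $m\to\infty$ with all other parameters fixed. We write $\mu(X)=|X|/N$ for $X\subseteq V$, and $H$ for the binary entropy function. For $\delta\le1/2$ there are at most $2^{H(\delta)N}$ sets $X$ with $\mu(X)\le\delta$. We write $\bias(X)$ for the maximum of $|\E_x[1_X(x)\chi(x)]|$ over nontrivial characters $\chi$.

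\begin{lemma}\label{lem:fourier}
If $X\ne\emptyset$ and $\mu((X+Y)\cap Z)\le\delta$, then $\mu(Y)\mu(Z)\le\delta+\bias(Z)/\mu(X)$.
\end{lemma}
\begin{proof}
By Fourier expansion and Parseval's identity, $\E_{x,y}[1_X(x)1_Y(y)1_Z(x+y)]$ is at least $\mu(X)\mu(Y)\mu(Z)-\bias(Z)$. It is at most $\delta\mu(X)$, since each point has at most $|X|$ representations in $X+Y$.
\end{proof}

\noindent{\bf Addresses and switches.}
Fix a constant $\ell\ge0$, to be chosen at the end. Let $M=2^r$ be the largest power of two that is at most $m/4$, so that $m<8M$. Let $\bbA=\F_2[z]/(z^r)$, a ring with $M$ elements. Split the coordinates as
\[
V=V_1\times V_2\times\F_2^\ell,\qquad V_i=\bbA\times Z_i,
\]
where the dimensions of $V_1$ and $V_2$ differ by at most one. We regard each factor as a subspace of $V$. For $x\in V$ and a \emph{side} $i\in\{1,2\}$, the \emph{address} $\addr_i(x)$ is the $\bbA$-component of the $V_i$-component of $x$.

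For large $m$ the space $Z_i$ has at least $M$ coordinates. Choose $M$ of them, index them by $\bbA$, and call them the \emph{switches} of side $i$. Let $s_{i,a}$ be the unit vector of switch $a$. Let $\Off_i$ be the set of $x$ in which the side-$i$ switch with index $\addr_i(x)$ equals $0$, and let $\On_i$ be its complement. The involution $\flip_i(x):=x+s_{i,\addr_i(x)}$ exchanges these two sets. We have
\[
1_{\Off_i}(x)-1_{\On_i}(x)=\sum_{a\in\bbA}1[\addr_i(x)=a]\,(-1)^{x\cdot s_{i,a}}.
\]
The summands have disjoint Fourier supports, and their nonzero coefficients are $\pm1/M$. Hence $\bias(\Off_i)=\bias(\On_i)=1/(2M)$.

\begin{definition}
A \emph{switch family} on side $i$ is a set $T=\{t_a:a\in\bbA\}$, where $t_a=s_{i,a}+h_a$ and $h_a\in V_{3-i}$ is arbitrary. We write $\pi_T(x):=x+t_{\addr_i(x)}$.
\end{definition}

Adding $t_a$ does not change $\addr_i$, and the only side-$i$ switch that it changes is switch $a$. This gives the following.

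\begin{observation}\label{obs:switch}
The map $\pi_T$ is an involution exchanging $\Off_i$ and $\On_i$. For every $X\subseteq\Off_i$ we have $(X+T)\cap\On_i=\pi_T(X)$.
\end{observation}

Finally, let $F:=V_1\cup(V_2\times\F_2^\ell)$. Then $F+F=V$ and $|F|=O(\sqrt N)$. Every translate of $F$ contains at least $|V_i|/2$ points of $\Off_i$, for each $i$.

\section{A Constraint System Built from Switch Families}\label{sec:csp}

Let $V^0:=V_1\times V_2\times\{0\}$ and $N_0:=|V^0|=2^{-\ell}N$. In this section we construct an expander on two copies of $V^0$, and a pair of distributions over values on its edges.

\subsection{The Expander}

Fix a constant $d$, and take $m$ large enough that $r>d$. Let $\calP\subseteq\bbA$ be the set of polynomials of degree less than $d$. Put $I:=\calP\times\calP\times\F_2^d$ and $\Delta:=|I|^2=2^{6d}$.

For each side $i$ and address $a$, choose a linear map $\psi_{i,a}:\F_2^d\to Z_{3-i}$. We require that for every nontrivial character $\chi$ of $Z_{3-i}$,
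\begin{equation}\label{eq:psi}
\chi\circ\psi_{i,a}\text{ is trivial for at most }10M/d\text{ addresses }a.
\end{equation}
For uniformly random maps and a fixed $\chi$, this fails with probability at most $2^M(2^{-d})^{10M/d}=2^{-9M}$. There are at most $2^{8M}$ characters on each side, so suitable maps exist. For $\iota=(\omega,\omega',\nu)\in I$ define
\[
h_{i,a}(\iota):=(\omega a+\omega',\ \psi_{i,a}(\nu))\in V_{3-i},\qquad
\phi_{i,\iota}(x):=x+h_{i,\addr_i(x)}(\iota).
\]
Each $\phi_{i,\iota}$ is an involution of $V^0$ that preserves the $V_i$-component. It corresponds to the switch family $T_{i,\iota}:=\{s_{i,a}+h_{i,a}(\iota):a\in\bbA\}$, in the sense that
\begin{equation}\label{eq:pi}
\pi_{T_{i,\iota}}(x)=\flip_i(\phi_{i,\iota}(x)).
\end{equation}

Our bipartite multigraph has one copy of $V^0$ on each side. For each $x\in V^0$ and each \emph{type} $\tau=(\iota_1,\iota_2)\in I^2$ it has an edge $(x,\tau)$, whose endpoint on side $i$ is $\phi_{i,\iota_i}(x)$. Every vertex meets exactly one edge of each type, so the graph is $\Delta$-regular.

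\begin{lemma}\label{lem:expander}
Let $\beta:=2^{(3-d)/2}+\sqrt{10/d}$. If $U_1$ and $U_2$ are sets of vertices on sides $1$ and $2$, then the number of edges between them is at most
\[
\Delta\Big(|U_1||U_2|/N_0+\beta\sqrt{|U_1||U_2|}\Big).
\]
\end{lemma}
\begin{proof}
Inner products and norms are taken with respect to the uniform probability measure. We first treat the addresses alone. For $f:\bbA^2\to\mathbb{R}$, let $Q_1f(a_1,a_2)$ be the average of $f(a_1,a_2+\omega a_1+\omega')$ over $\omega,\omega'\in\calP$. Define $Q_2$ symmetrically. Each $Q_i$ averages over a group of permutations, so it is the orthogonal projection onto the invariant functions. We claim that
\begin{equation}\label{eq:margulis}
\big|\langle Q_1f,Q_2g\rangle-\E[f]\,\E[g]\big|\le2^{(3-d)/2}\|f\|\|g\|.
\end{equation}
We may assume that $f=Q_1f$ and $g=Q_2g$. Let $[\xi,a]$ be the coefficient of $z^{r-1}$ in $\xi a$. This pairing is nondegenerate, so the characters of $\bbA^2$ are $(-1)^{[\xi,a_1]+[\zeta,a_2]}$ for $\xi,\zeta\in\bbA$.

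Invariance of $f$ under $a_2\mapsto a_2+\omega'$ shows that $\hat f(\xi,\zeta)=0$ unless $\deg\zeta<r-d$. Invariance under $a_2\mapsto a_2+\omega a_1$ shows that $\hat f(\xi+\omega\zeta,\zeta)=\hat f(\xi,\zeta)$. When $\zeta\neq0$ and $\deg\zeta<r-d$, the products $\omega\zeta$ need no reduction modulo $z^r$. So the $2^d$ elements $\xi+\omega\zeta$ are distinct, and at most two of them have degree at most $\deg\zeta$. Therefore
\[
\sum_{\zeta\ne0,\ \deg\xi\le\deg\zeta}\hat f(\xi,\zeta)^2\le2^{1-d}\|f\|^2,
\qquad
\sum_{\xi\ne0,\ \deg\zeta\le\deg\xi}\hat g(\xi,\zeta)^2\le2^{1-d}\|g\|^2,
\]
the second inequality by symmetry. The two ranges cover all $(\xi,\zeta)\ne(0,0)$. Applying Cauchy--Schwarz on each range gives \eqref{eq:margulis}.

Now for $f:V^0\to\mathbb{R}$ let $P_if(x):=\E_{\iota}[f(\phi_{i,\iota}(x))]$. The number of edges in the lemma is $\Delta N_0\langle P_11_{U_1},P_21_{U_2}\rangle$. Since $P_i$ fixes constants and preserves means, it suffices to show that $|\langle P_1f,P_2g\rangle|\le\beta\|f\|\|g\|$ whenever $f$ and $g$ have mean zero.

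Expand $f=\sum_\chi f_\chi\,\chi$ and $g=\sum_\chi g_\chi\,\chi$, where $\chi=(\chi_1,\chi_2)$ ranges over the characters of $Z_1\times Z_2$ and $f_\chi,g_\chi$ are functions on $\bbA^2$. Let $D_i$ be the set of $(a_1,a_2)$ for which $\chi_{3-i}\circ\psi_{i,a_i}$ is trivial. Averaging over $\nu$ shows that $P_i(f_\chi\,\chi)=Q_i(1_{D_i}f_\chi)\,\chi$. By \eqref{eq:margulis}, the contribution of $\chi$ to $\langle P_1f,P_2g\rangle$ has absolute value at most
\[
\big|\E[1_{D_1}f_\chi]\,\E[1_{D_2}g_\chi]\big|+2^{(3-d)/2}\|f_\chi\|\|g_\chi\|.
\]
If $\chi$ is trivial, the first term is zero. Otherwise \eqref{eq:psi} shows that $D_1$ or $D_2$ has density at most $10/d$, so the first term is at most $\sqrt{10/d}\,\|f_\chi\|\|g_\chi\|$. Summing over $\chi$ with Cauchy--Schwarz completes the proof.
\end{proof}

\subsection{The Constraints}

Fix an integer $K\ge1$. Let $\theta$ be the power of two with $1/(128K)<\theta\le1/(64K)$, and choose the constant $d$ so large that
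\begin{equation}\label{eq:params}
\beta\le\theta/2\qquad\text{and}\qquad\Delta\ge2^{24}K^4.
\end{equation}
Identify the $\Delta$ types with the elements of the field $\F_\Delta$ in any way. Let $\Sigma$ be the set of polynomials over $\F_\Delta$ of degree less than $\theta\Delta$.

We use only the edges $(x,\tau)$ with $x\in V^*:=V^0\cap\Off_1\cap\Off_2$. Let $\calE$ be the set of these edges, so $|\calE|=\Delta N_0/4$. For a uniformly random $x\in V^*$, each of $\addr_1(x)$ and $\addr_2(x)$ is uniform in $\bbA$. An \emph{input} is a function $\sigma:\calE\to\F_\Delta$.

\begin{definition}
To draw $\bsigma\sim\Dyes$, choose an independent uniform $\balpha_v\in\Sigma$ for every vertex $v$. For each edge $e\in\calE$ with type $\tau$ and endpoints $v_1,v_2$, set $\bsigma(e)=\balpha_{v_1}(\tau)+\balpha_{v_2}(\tau)$. The distribution $\Dno$ is uniform over all inputs.
\end{definition}

\begin{lemma}\label{lem:indist}
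For $\bsigma\sim\Dyes$, the values of $\bsigma$ on any set of at most $6N_0$ edges are uniform and independent.
\end{lemma}
\begin{proof}
Let $\calE'$ be a nonempty set of at most $6N_0$ edges. We claim that some vertex meets between $1$ and $\theta\Delta$ of them. Suppose not, and let $k$ be the larger of the numbers of endpoints of $\calE'$ on the two sides. By Lemma~\ref{lem:expander},
\[
\theta\Delta k<|\calE'|\le\Delta(k^2/N_0+\beta k),
\]
so $k>\theta N_0/2$. Then $|\calE'|>\theta^2\Delta N_0/2>6N_0$ by \eqref{eq:params}, a contradiction.

Let $v$ be such a vertex. Its edges have distinct types, and any $\theta\Delta$ distinct evaluations of $\balpha_v$ are uniform and independent. So the values on the edges of $\calE'$ at $v$ are uniform and independent of the values on the rest of $\calE'$. Remove these edges and apply induction.
\end{proof}

A \emph{list assignment} gives each vertex $v$ a set $L_v\subseteq\Sigma$, and its \emph{length} is $\sum_v|L_v|$. It \emph{satisfies} an edge $e$ with type $\tau$ and endpoints $v_1,v_2$ if $\sigma(e)=\alpha_1(\tau)+\alpha_2(\tau)$ for some $\alpha_1\in L_{v_1}$ and $\alpha_2\in L_{v_2}$.

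\begin{lemma}\label{lem:lists}
With probability $1-o(1)$ over $\bsigma\sim\Dno$, no list assignment of length at most $KN_0$ satisfies more than half of $\calE$.
\end{lemma}
\begin{proof}
Fix such an assignment. At most $N_0/16$ vertices have lists of size greater than $16K$, and they meet at most $|\calE|/4$ edges. Each remaining edge is satisfied independently with probability at most $(16K)^2/\Delta$. By \eqref{eq:params}, the probability that at least $|\calE|/4$ of these are satisfied is at most
\[
2^{|\calE|}\big((16K)^2/\Delta\big)^{|\calE|/4}\le\Delta^{-|\calE|/8}=\Delta^{-\Delta N_0/32}.
\]
There are at most $2^{(K+2)N_0}$ choices for the sizes of the $2N_0$ lists, and then at most $|\Sigma|^{KN_0}\le\Delta^{\Delta N_0/64}$ choices for their contents. A union bound finishes the proof.
\end{proof}

\section{Lower Bound for Tolerant Testing of Sumsets}\label{sec:lb}

We now encode an input $\sigma$ as a set $S(\sigma)$. We show that $S(\bsigma)$ is close to a sumset under $\Dyes$ (Proposition~\ref{prop:yes}) and far from all sumsets under $\Dno$ (Proposition~\ref{prop:no}). The second fact rests on a rigidity statement, which we formulate first.

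Let $\Gamma$ be a finite vector space over $\F_2$. Put $J:=5|\Gamma|+4$ and $\Lambda:=\F_2^J\times\Gamma$, and let $u_1,\dots,u_J$ be the unit vectors of $\F_2^J$. We work in the group $\Lambda\times V$ and call the elements of $\Lambda$ \emph{labels}. The \emph{fiber} of $A\subseteq\Lambda\times V$ at $\lambda$ is $A_\lambda:=\{x:(\lambda,x)\in A\}$, so that
\[
(A+A)_\lambda=\bigcup_{\lambda'+\lambda''=\lambda}(A_{\lambda'}+A_{\lambda''}).
\]
We identify $\gamma\in\Gamma$ with the label $(0,\gamma)$, and we write $A^{(j)}$ for the fiber at $(u_j,0)$. Translating $A$ does not change $A+A$.

\begin{definition}
A \emph{template} consists of a set $\calL\subseteq\Gamma$ containing $0$ and sets $B_\gamma\subseteq V$ for $\gamma\in\calL$, with $B_0=\{0\}$. Given a template and sets $R_1,\dots,R_J\subseteq V$, let $\hat A$ be the set with $\hat A^{(j)}=R_j$, with $\hat A_\gamma=B_\gamma$ for $\gamma\in\calL$, and with all other fibers empty. A set $S$ is \emph{framed} if it agrees with $\hat A+\hat A$ at every label $(y,\gamma)$ with $y\ne0$.
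\end{definition}

\begin{proposition}\label{prop:rigid}
For every $\Gamma$ and $\delta\in(0,1]$ there is a $\kappa>0$ with the following property. For every fixed $\ell$, all large $m$, and every template, one can choose $R_1,\dots,R_J$ with $R_j+F=V$ for all $j$, so that whenever $S$ is framed and $|S\,\triangle\,(A+A)|\le\kappa N$, some translate of $A$ satisfies:
\begin{enumerate}
\item[(i)] every nonempty fiber is at a label in $\calL\cup\{(u_1,0),\dots,(u_J,0)\}$;
\item[(ii)] if $B_\gamma=\{0\}$, then $A_\gamma\subseteq\{0\}$;
\item[(iii)] if $B_\gamma$ is a switch family, then $A_\gamma$ contains all but at most $\delta M$ of its elements.
\end{enumerate}
\end{proposition}

We prove Proposition~\ref{prop:rigid} in Section~\ref{sec:rigid}.

\medskip
\noindent{\bf The template.}
A \emph{term} is a triple $k=(\tau,\alpha_1,\alpha_2)\in\F_\Delta\times\Sigma\times\Sigma$, and its value is $\val(k):=\alpha_1(\tau)+\alpha_2(\tau)$. Take linearly independent vectors
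\[
p_{\tau,c}\ \ (\tau,c\in\F_\Delta),\qquad w_{i,\alpha},\ g_{i,\alpha}\ \ (i\in\{1,2\},\ \alpha\in\Sigma),\qquad b_k\ \ (k\text{ a term}).
\]
Call the vectors $p_{\tau,c}$ and $w_{i,\alpha}$ the \emph{outputs}. The \emph{core} labels of the template, and their sets, are given below. Here $k=(\tau,\alpha_1,\alpha_2)$ ranges over all terms, and $\tau$ corresponds to $(\iota_1,\iota_2)\in I^2$.
\[
\begin{array}{c|c|c|c|c|c|c}
\gamma&0&b_k&b_k+p_{\tau,\val(k)}&b_k+w_{i,\alpha_i}&g_{i,\alpha}&g_{i,\alpha}+w_{i,\alpha}\\\hline
B_\gamma&\{0\}&F&\{0\}&T_{i,\iota_i}&\Off_i&\{0\}
\end{array}
\]
Next we mask the unwanted sums. For every label $\lambda$ that has the form $b_k+\gamma$ with $\gamma$ a core label and is not an output, take a new independent vector $f_\lambda$. Add the \emph{filler} labels $f_\lambda$ and $f_\lambda+\lambda$ to the template, each with the set $F$. Let $\calL$ consist of the core and filler labels, and let $\Gamma$ be the span of all the vectors introduced. Note that $\Gamma$ depends only on $K$.

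\begin{observation}\label{obs:pairs}
The only pairs of labels in $\calL$ that sum to an output are
\[
\{b_k,\ b_k+p_{\tau,\val(k)}\},\qquad\{b_k,\ b_k+w_{i,\alpha_i}\},\qquad\{g_{i,\alpha},\ g_{i,\alpha}+w_{i,\alpha}\}.
\]
\end{observation}
\begin{proof}
If one label involves $f_\lambda$, then so must the other, and the sum is $0$ or $\lambda$. Neither is an output. So both labels are core labels, and they must involve the same vector $b_k$ or $g_{i,\alpha}$. A sum of two outputs is not an output, which leaves the listed pairs.
\end{proof}

Apply Proposition~\ref{prop:rigid} with $\delta:=1/(8\Delta|\Sigma|^2)$ to obtain $\kappa$ and $R_1,\dots,R_J$. These sets do not depend on the input, and $\kappa$ depends only on $K$.

\begin{definition}
For an input $\sigma$, the set $S=S(\sigma)\subseteq\Lambda\times V$ has fibers
\[
S_{p_{\tau,c}}=\{x\in V^*:\sigma(x,\tau)=c\},\qquad S_{w_{i,\alpha}}=\Off_i,
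\]
and $S_\lambda=(\hat A+\hat A)_\lambda$ at every label $\lambda$ that is not an output.
\end{definition}

The set $S(\sigma)$ is framed. Moreover, the membership of any given point in $S(\sigma)$ depends on at most one value $\sigma(e)$.

\begin{proposition}\label{prop:yes}
For large $m$ and every $\sigma$ in the support of $\Dyes$, there is a set $A$ with $S(\sigma)\subseteq A+A$ and $|(A+A)\setminus S(\sigma)|\le3N_0$.
\end{proposition}
\begin{proof}
Let $(\alpha_v)$ be polynomials that generate $\sigma$. Start with $\hat A$. For each edge $(x,\tau)\in\calE$ with endpoints $v_1,v_2$, add the point $(b_k,x)$, where $k=(\tau,\alpha_{v_1},\alpha_{v_2})$. Call the result $A$.

Consider first a label that is not an output. A sum involving an added point has label $b_k+\lambda'$, where $\hat A_{\lambda'}\neq\emptyset$. If this label is not an output, then the fiber of $\hat A+\hat A$ there is already all of $V$. Indeed, if $\lambda'=(u_j,0)$, it contains $F+R_j$. If $\lambda'$ is a filler label, it contains $\hat A_{b_k}+\hat A_{\lambda'}=F+F$. If $\lambda'$ is a core label, the two fillers for $b_k+\lambda'$ supply $F+F$. So $A+A$ agrees with $S(\sigma)$ away from the outputs.

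At the outputs we use Observation~\ref{obs:pairs}. There are constantly many sums there between the set $F$ and a set of size at most $M$. They contribute $O(M\sqrt N)=o(N_0)$ points in total, and we set them aside. At $p_{\tau,c}$, the added points contribute exactly those $x\in V^*$ with $\sigma(x,\tau)=c$. At $w_{i,\alpha}$, the pair $\{g_{i,\alpha},g_{i,\alpha}+w_{i,\alpha}\}$ contributes exactly $\Off_i$.

It remains to count what the added points contribute to $\On_i$ at the labels $w_{i,\alpha}$. By Observation~\ref{obs:switch} and \eqref{eq:pi}, the point added for an edge with side-$i$ endpoint $v$ contributes only $(w_{i,\alpha_v},\flip_i(v))$. This point depends on $v$ alone, and there are $2N_0$ vertices.
\end{proof}

\begin{proposition}\label{prop:no}
Suppose $KN_0\le\kappa N$. With probability $1-o(1)$ over $\bsigma\sim\Dno$, every set $A$ has $|S(\bsigma)\,\triangle\,(A+A)|>KN_0$.
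\end{proposition}
\begin{proof}
Suppose that $|S(\sigma)\,\triangle\,(A+A)|\le KN_0$. We construct a list assignment of length at most $KN_0$ that satisfies more than half of $\calE$. The proposition then follows from Lemma~\ref{lem:lists}.

Translate $A$ so that (i)--(iii) of Proposition~\ref{prop:rigid} hold. For a vertex $v$ on side $i$ with $v\in\Off_i$, let
\[
L_v:=\{\alpha\in\Sigma:(w_{i,\alpha},\flip_i(v))\in A+A\}.
\]
Give all other vertices the empty list. The entries of these lists correspond to distinct points of $(A+A)\setminus S(\sigma)$, so the length is at most $KN_0$.

Discard an edge $e=(x,\tau)$ if the point $(p_{\tau,\sigma(e)},x)$ of $S(\sigma)$ is missing from $A+A$. This removes at most $KN_0\le|\calE|/8$ edges. Also discard $e$ if, for some label $\gamma$ carrying a switch family $\{t_a\}$ on some side $i$, the element $t_{\addr_i(x)}$ is missing from $A_\gamma$. There are $2\Delta|\Sigma|^2$ such labels, and the addresses of a random $x\in V^*$ are uniform. So by (iii) this removes at most $2\Delta|\Sigma|^2\delta\,|\calE|=|\calE|/4$ edges.

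Let $e=(x,\tau)$ be a remaining edge, with endpoints $v_1,v_2$. By (i) and Observation~\ref{obs:pairs}, there is a term $k=(\tau,\alpha_1,\alpha_2)$ with $\val(k)=\sigma(e)$ such that $x\in A_{b_k}+A_{b_k+p_{\tau,\val(k)}}$. By (ii), $x\in A_{b_k}$. For each $i$, the fiber of $A$ at $b_k+w_{i,\alpha_i}$ contains the element of $T_{i,\iota_i}$ indexed by $\addr_i(x)$. Adding it to $x$ and using \eqref{eq:pi} gives $(w_{i,\alpha_i},\flip_i(v_i))\in A+A$. Also $v_i\in\Off_i$, because $v_i$ and $x$ have the same $V_i$-component. Hence $\alpha_i\in L_{v_i}$ for both $i$, and $e$ is satisfied. So at least $5/8$ of the edges are satisfied.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $K:=\lceil6C\rceil$. This determines $\Gamma$, $\Lambda$, and $\kappa$, and we let $\eps_0:=3\kappa/(K|\Lambda|)$, taking $\kappa\le1$. Given $\eps\le\eps_0$, choose the integer $\ell\ge0$ with $\eps/2<3\cdot2^{-\ell}/|\Lambda|\le\eps$. Let $m:=n-\dim\Lambda$ and identify $\F_2^n$ with $\Lambda\times V$. Then
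\[
3N_0\le\eps2^n<6N_0\qquad\text{and}\qquad KN_0\le\kappa N.
\]
By Proposition~\ref{prop:yes}, $\dist(S(\bsigma))\le\eps$ whenever $\bsigma\sim\Dyes$. By Proposition~\ref{prop:no}, $\dist(S(\bsigma))>K\eps/6\ge C\eps$ with probability $1-o(1)$ when $\bsigma\sim\Dno$. So a tester accepts with probability at least $2/3$ in the first case, and at most $1/3+o(1)$ in the second.

By Lemma~\ref{lem:indist}, any $6N_0$ membership bits of $S(\bsigma)$ have the same joint distribution in the two cases. Hence every polynomial of degree at most $6N_0$ in these bits has the same expectation in the two cases. The acceptance probability of a $q$-query algorithm is a polynomial of degree at most $q$ if the algorithm is classical, and at most $2q$ if it is quantum \cite{BBCMW01}. This degree must therefore exceed $6N_0>\eps2^n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rigid}}\label{sec:rigid}

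Choose $\eta\in(0,1/2]$ with $|\Lambda|H(\eta)\le1$. Call a label \emph{dense} for $A$ if $\mu(A_\lambda)\ge\eta$. Choose $\kappa\in(0,1/10]$ with
\[
\kappa<\eta,\qquad J\cdot H(\kappa)\le1,\qquad 3H(5\kappa)\le\delta/40.
\]
The last condition implies $\kappa\le\delta/1200$, since $H(x)\ge2x$ for $x\le1/2$.

\medskip
\noindent{\bf Choosing the sets $R_j$.}
Independently, let $R_i$ be a uniformly random subset of $\Off_i$ for $i=1,2$, and let $R_j$ be a uniformly random subset of $V$ for $j\ge3$. We show that each of the following four statements holds with probability $1-o(1)$, and we fix an outcome satisfying all of them.

\begin{enumerate}
\item[(E1)] $R_j+F=V$ for all $j$. For $j\ge3$, the set $R_j$ has density $1/2+o(1)$ and bias $o(1)$, and $\mu(R_j\cap(R_j+t))=1/4+o(1)$ for all $t\ne0$. For $i=1,2$ and each $a\in\bbA$, the set $R_i$ contains a $1/4+o(1)$ fraction of the points with $\addr_i(x)=a$. For each side-$i$ switch family $T$ in the template, $\On_i\setminus\pi_T(R_i)$ has density $1/4+o(1)$ and bias $o(1)$.
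\end{enumerate}
The first assertion holds because each translate of $F$ contains $\Omega(\sqrt N)$ points that may belong to $R_j$. The others follow from Hoeffding's inequality and a union bound. For the last one, note that $\On_i\setminus\pi_T(R_i)$ is a uniformly random subset of $\On_i$, and that $\bias(\On_i)=o(1)$.

\begin{enumerate}
\item[(E2)] If $\mu((A+A)^{(j)}\,\triangle\,R_j)\le\kappa$ for all $j\ge3$, then $A$ has at least $J-4$ dense labels.
\end{enumerate}
At most $2^{|\Lambda|}\cdot2^{(J-5)N}\cdot2^{N}$ sets $A$ have fewer dense labels. Each is compatible with at most $2^{JH(\kappa)N}\le2^N$ of the $2^{(J-2)N}$ tuples $(R_3,\dots,R_J)$.

\begin{enumerate}
\item[(E3)] For $j\ge3$, there are no sets $X,Y$ with $\mu(X)\le0.3$, $\mu(Y)\le3\kappa$, and $\mu((X+Y)\,\triangle\,R_j)\le\kappa$.
\end{enumerate}
This follows by counting, since $H(0.3)+H(3\kappa)+H(\kappa)<0.89+0.025<1$.

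\begin{enumerate}
\item[(E4)] Let $T$ be a side-$i$ switch family in the template, and let $W=f^{-1}(1)$ for an affine function $f:V\to\F_2$. Let $T',D\subseteq V$ satisfy $\mu(T')\le5\kappa$ and $\mu(D)\le\kappa$, and put
\[
Q:=\big\{x\in\Off_i\cap W:\ \pi_T(x)\in((R_i\,\triangle\,D)\setminus W)+T'\big\}.
\]
If $\mu(Q)\ge\delta/20$, then $\mu(Q\setminus R_i)>\kappa$.
\end{enumerate}
Fix $T,W,T',D$ and reveal $R_i\setminus W$. This determines $Q$, while $R_i\cap Q$ is still a uniformly random subset of $Q$. So the statement fails for this choice with probability at most $2^{(H(\kappa)-\delta/20)N}$. There are $O(N)\cdot2^{(H(5\kappa)+H(\kappa))N}$ choices, so the total failure probability is $O(N)\cdot2^{-\delta N/40}$.

\medskip
Now let $S$ be framed, and suppose that $|S\,\triangle\,(A+A)|\le\kappa N$. Since $S^{(j)}=R_j$, statement (E2) shows that $A$ has at least $5|\Gamma|$ dense labels.

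\medskip
\noindent{\bf Step 1: the labels of $A$.}
Write $|y|$ for Hamming weight. Suppose that $(y,\gamma)$ is dense and that the fiber of $A$ at $(y',\gamma')$ is nonempty. The fiber of $A+A$ at their sum has density at least $\eta>\kappa$, so the fiber of $S$ there is nonempty. Since $S$ is framed,
\begin{equation}\label{eq:labels}
|y+y'|\le2,\qquad |y+y'|=2\ \Rightarrow\ \gamma=\gamma',\qquad |y+y'|=1\ \Rightarrow\ \gamma+\gamma'\in\calL.
\end{equation}
Let $Y\subseteq\F_2^J$ be the set of first components of dense labels. It has at least five elements and diameter at most $2$.

We claim that $Y$ lies in a Hamming ball of radius $1$. Translate so that $0\in Y$, and view the elements of weight $2$ as edges of a graph on $[J]$. Any two of these edges intersect, and every element of weight $1$ lies in every edge. If there is no edge, $Y$ lies in the ball around $0$. A single edge or a triangle would force $|Y|\le4$. The remaining case is a star with at least two edges, and then $Y$ lies in the ball around the unit vector at its center.

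So after translating $A$ we have $Y\subseteq\{0,u_1,\dots,u_J\}$, and $Y$ contains at least four unit vectors. A vector of weight at least $2$ is within distance $2$ of at most three unit vectors. Hence every nonempty fiber of $A$ has $|y'|\le1$. By the second part of \eqref{eq:labels}, all nonempty fibers with $|y'|=1$ have the same second component, and we translate so that it is $0$. The third part of \eqref{eq:labels} now gives (i). In particular, for all $j$ and all $\gamma\in\calL$,
\begin{equation}\label{eq:cross}
\mu\big((A^{(j)}+A_\gamma)\,\triangle\,(R_j+B_\gamma)\big)\le\kappa.
\end{equation}

\medskip
\noindent{\bf Step 2: the fiber $A_0$ is a single point.}
Choose $j\ge3$ such that $(u_j,0)$ is dense. By \eqref{eq:cross}, $A^{(j)}+A_0$ is within $\kappa$ of $R_j$, so $A_0\ne\emptyset$. Lemma~\ref{lem:fourier} with $Z=V\setminus R_j$ gives $\mu(A_0)\le2\kappa+o(1)\le3\kappa$. If $A_0$ contained distinct points $t$ and $t'$, then
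\[
\mu(A^{(j)})\le\mu((R_j+t)\cap(R_j+t'))+2\kappa\le0.3,
\]
contradicting (E3). So $A_0$ is a single point. Translate $A$ by an element of $V$ so that $A_0=\{0\}$. Then \eqref{eq:cross} gives
\begin{equation}\label{eq:close}
\mu(A^{(j)}\,\triangle\,R_j)\le\kappa\qquad\text{for every }j.
\end{equation}

\medskip
\noindent{\bf Step 3: singletons.}
Suppose that $B_\gamma=\{0\}$ and that $A_\gamma$ contains some $t\ne0$. By (E1) and \eqref{eq:close}, the set $(A^{(3)}+t)\setminus R_3$ has density at least $1/4-\kappa-o(1)>\kappa$. This contradicts \eqref{eq:cross}, and proves (ii).

\medskip
\noindent{\bf Step 4: switch families.}
Let $B_\gamma=T=\{t_a\}$ be a switch family on side $i$. Put $T':=A_\gamma$, $X:=A^{(i)}$, and $D:=X\,\triangle\,R_i$. By \eqref{eq:cross} and Observation~\ref{obs:switch},
\begin{equation}\label{eq:onpart}
\mu\big(((X+T')\cap\On_i)\,\triangle\,\pi_T(R_i)\big)\le\kappa.
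\end{equation}
By \eqref{eq:close} we have $\mu(D)\le\kappa$ and $\mu(X)\ge1/5$. So Lemma~\ref{lem:fourier} with $Z=\On_i\setminus\pi_T(R_i)$ gives $\mu(T')\le4\kappa+o(1)\le5\kappa$.

Suppose that $t_a\notin T'$ for more than $\delta M$ addresses $a$. By (E1), the points $x\in R_i$ with one of these addresses have density at least $\delta/4-o(1)$. By \eqref{eq:onpart}, for all but $\kappa N$ of them we can write $\pi_T(x)=x'+t$ with $x'\in X$ and $t\in T'$. Here $x'\ne x$, because $x+\pi_T(x)=t_{\addr_i(x)}$ does not belong to $T'$.

For a uniformly random affine function $f$, each such pair has $f(x)=1$ and $f(x')=0$ with probability $1/4$. In that event $x$ belongs to the set $Q$ of (E4). So for some $f$,
\[
\mu(Q)\ge\tfrac14\big(\delta/4-\kappa-o(1)\big)\ge\delta/20.
\]
On the other hand, every $x\in Q$ has $\pi_T(x)\in(X+T')\cap\On_i$, so \eqref{eq:onpart} gives $\mu(Q\setminus R_i)\le\kappa$. This contradicts (E4), and proves (iii). \qed

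\end{document}
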